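# The singular part under geometric regularisation: total generalised variation in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u$ be obtained from an image $f\in\mathrm{BV}(\Omega)$, $\Omega\subset\mathbb R^2$, by denoising with the squared $L^2$ fidelity and total generalised variation (TGV) of any order. We prove that
$$D^su=\theta\,D^sf\qquad\text{with } 0\le\theta\le1 .$$
Thus TGV creates no singular part of any kind, Cantor part included, and it neither amplifies nor reverses those of the data. It preserves SBV, and local $W^{1,q}$ regularity for $1\le q<3/2$. The regulariser is not smoothed, no boundedness is assumed, and the result is local. The proof follows the density of $Du-w$, where $w$ is the second-order variable, along a family of curves of prescribed curvature. It uses only that $w$ has bounded deformation. We show that in this generality the theorem fails in every dimension above two.

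## 1. Introduction

This paper concerns the singular part $D^su=D^ju+D^cu$ of the derivative of a solution to
$$\min_{u\in \mathrm{BV}(\Omega)}\ \int_\Omega\phi(u-f)\,dx+R(u).\tag{P}$$
The main case is $\phi(t)=t^2/2$, with $R$ the total generalised variation of Bredies, Kunisch and Pock [4]. At order two this is
$$\mathrm{TGV}^2(u)=\min_{w\in\mathrm{BD}(\Omega)}\ \alpha|Du-w|(\Omega)+\beta|Ew|(\Omega),$$
where $Ew$ is the symmetrised gradient. For planar $\Omega$ and TGV of every order we show that
$$D^su=\theta\,D^sf,\qquad 0\le\theta\le1.\tag{1.1}$$
Precise statements, which cover other regularisers and fidelities, are in §3.

The question behind (1.1) is whether a regulariser can produce sharp features that are absent from the data. On the jump part, (1.1) gives $\mathcal H^1(J_u\setminus J_f)=0$ and bounds the height of each jump. Such statements still allow an absolutely continuous image to be turned into a devil's staircase. The identity (1.1) excludes this too.

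For total variation (TV), containment of the jump set is due to Caselles, Chambolle and Novaga [7], who used level sets. Valkonen [21] replaced level sets by Lipschitz transformations in order to reach higher-order models. In [22] he obtained the containment for $\mathrm{TGV}^2$ under three hypotheses on the solution: $u$ is locally bounded, $w\in \mathrm{BV}_{\rm loc}$, and $w$ has no tangential jump on $J_u$. Chambolle and Łasica [8] treated a large class of regularisers, including smoothed versions of TGV when $u$ is bounded, and left exact TGV open. For TGV on an interval, see [5, 18].

Less has been published on the whole singular part. For first-order regularisers, Łasica and Rybka [16] proved preservation of $W^{1,1}$ and a global bound for $D^su$ on convex domains. Grochulska and Łasica [15] proved local bounds on an interval, and record the question in several variables as open even at first order. I know of no earlier result on the Cantor part for TGV in more than one variable.

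The methods of [21, 22, 8] move a rectifiable piece of the jump set, and a Cantor part has no such piece. We proceed differently. Freeze $w$ and write $\nabla u-w=\lambda z$ with $|z|=1$. The curves orthogonal to $z$ have curvature $(u-f)/\alpha$. Where $\lambda$ is much larger than $|\nabla f|$, neighbouring curves therefore bend towards each other. They cannot cross, so $\lambda$ must change rapidly along them. The source of this change is $\operatorname{curl}w$, which by Ornstein's theorem [17] is not controlled by $Ew$ in $L^1$. However, the source for $\lambda+2w\cdot z$ involves derivatives of $w$ only through $Ew$. A nonlinear test function turns this into a uniform integrability estimate, Proposition 5.3.

These curves are analogues of the transport rays of Monge's problem [13, 6], and their construction in §5.2 borrows from that theory. They are also the characteristic curves of graphs in the Heisenberg group, and (5.3) is related to the Codazzi-like equation of [11].

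We check in §4 that TGV satisfies our assumptions, derive the estimate in §5, and prove (1.1) in §6. In §7 we show that in three dimensions a frozen field $w\in\mathrm{BV}$ can create a Cantor part. An auxiliary lemma on the symmetrised gradient is proved in Appendix A.

## 2. Notation and useful facts

### 2.1. Basic notation

In the plane, $a^\perp=(-a_2,a_1)$ and $\operatorname{curl}w=\partial_1w_2-\partial_2w_1$. We write $Ew=\frac12(Dw+Dw^T)$, and BD is the space of integrable fields for which $Ew$ is a finite measure. Integrable functions are identified with absolutely continuous measures. Mean values are denoted by $\operatorname{avg}$. Constants $C$ may change from line to line.

### 2.2. Bounded variation and bounded deformation

We follow the notation of [2]. In the plane, $\mathrm{BV}_{\rm loc}\subset L^2_{\rm loc}$. We use the following facts.

**(F1)** If $g\in\mathrm{BV}$ and $F\in C^1(\mathbb R)$ is Lipschitz, then $D^sF(g)=\kappa D^sg$. Here $\kappa=F'(\tilde g)$ at points of approximate continuity, and $\kappa=(F(g^+)-F(g^-))/(g^+-g^-)$ on $J_g$. Moreover, $D^cg$ vanishes on $\tilde g^{-1}(N)$ for every null set $N\subset\mathbb R$ [2, Theorem 3.96 and Proposition 3.92].

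**(F2)** For a vector-valued BV function $v$, the density of $D^sv$ with respect to $|D^sv|$ has rank one almost everywhere [1].

We also need a scalar majorant of $w$.

**Lemma 2.1.** *For every $w\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ there is $h\in C_c^\infty(\mathbb R^2)$ with $|w|\le h$ and*
$$\|h\|_{L^2}+\|\nabla h\|_{L^1}\le C\|Ew\|_{L^1},$$
*where $C$ is an absolute constant.*

This is a form of the codimension-one trace inequality discussed in [14]. It is not covered by the results there, so we prove it in Appendix A. We use it only as a tool.

### 2.3. Decomposition into curves

We use this case of Smirnov's theorem [20, Theorem C].

**(F3)** Let $b\in L^1(\mathbb R^2;\mathbb R^2)$ have compact support and $\operatorname{div}b\in L^1$. Then $b=b_0+b_1$ with $|b|=|b_0|+|b_1|$ and $\operatorname{div}b_0=0$. Moreover, there is a finite measure $\pi$ on simple unit-speed arcs $\gamma$ of finite positive length, with initial and final points $\gamma^-$ and $\gamma^+$, such that
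$$b_1=\int\gamma'\,\mathcal H^1\llcorner\gamma\,d\pi,\qquad |b_1|=\int\mathcal H^1\llcorner\gamma\,d\pi,\qquad|\operatorname{div}b|=\int(\delta_{\gamma^-}+\delta_{\gamma^+})\,d\pi .$$

## 3. Problem statement

### 3.1. Admissible regularisers and fidelities

**Definition 3.1.** A functional $R$ on $\mathrm{BV}(\Omega)$ is *admissible* if
$$R(u)=\min_{w}\ \alpha|Du-w|(\Omega)+Q(w)$$
for some $\alpha>0$ and some $Q:L^1(\Omega;\mathbb R^2)\to[0,\infty]$ that is infinite outside $\mathrm{BD}_{\rm loc}(\Omega)$. The minimum is required to be attained.

**Definition 3.2.** A fidelity $\phi:\mathbb R\to[0,\infty)$ is *admissible* if $\phi\in C^2$ and $\phi''>0$ almost everywhere.

On an open set $U$ we will assume that
$$\phi''\text{ is bounded},\qquad\text{or}\qquad u,f\in L^\infty_{\rm loc}(U).\tag{3.1}$$
The first alternative covers $t^2/2$ and $\sqrt{1+t^2}$. The second, which is the assumption of [21], admits $|t|^p$ for $p>2$.

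**Definition 3.3.** Let $U\subset\mathbb R^m$ be open. We call $u\in\mathrm{BV}_{\rm loc}(U)$ a *local solution for $(f,w)$* if, for every open $V\Subset U$, the quantity
$$\int_V\phi(u-f)\,dx+\alpha|Du-w|(V)$$
is finite and does not decrease when a BV function with compact support in $V$ is added to $u$.

### 3.2. The main results

**Theorem 3.4.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. Let $R$ be TGV of any order, or any other admissible regulariser, and let $\phi$ be admissible. Suppose that $u$ solves* (P) *with finite value. Let $U\subset\Omega$ be an open set such that $f\in\mathrm{BV}_{\rm loc}(U)$ and* (3.1) *holds. Then:*

(i) *$D^su=\theta D^sf$ in $U$ for a Borel function $\theta:U\to[0,1]$.*

(ii) *If $\phi(t)=t^2/2$ and $f\in W^{1,q}_{\rm loc}(U)$ with $1\le q<3/2$, then $u\in W^{1,q}_{\rm loc}(U)$.*

Cantor parts vanish on sets that are $\sigma$-finite for $\mathcal H^1$. Hence (i) splits, in $U$, into
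$$\mathcal H^1(J_u\setminus J_f)=0,\qquad u^+-u^-=\theta\,(f^+-f^-)\quad \mathcal H^1\text{-a.e. on }J_f,\qquad D^cu=\theta D^cf .$$
In particular, for the quadratic fidelity, $f\in\mathrm{SBV}(\Omega)$ implies $u\in\mathrm{SBV}(\Omega)$, and $f\in W^{1,1}(\Omega)$ implies $u\in W^{1,1}(\Omega)$.

Theorem 3.4 follows from a statement about a frozen field.

**Theorem 3.5.** *Let $U\subset\mathbb R^2$ be open, $f\in\mathrm{BV}_{\rm loc}(U)$ and $w\in\mathrm{BD}_{\rm loc}(U)$. Let $\phi$ be admissible, and let $u$ be a local solution for $(f,w)$ such that* (3.1) *holds. Then* (i) *and* (ii) *hold.*

In this statement the dimension cannot be raised.

**Theorem 3.6.** *Let $m\ge3$, $U=(0,1)^m$, $\phi(t)=t^2/2$ and $\alpha=1$. There are $f\in W^{1,1}(U)\cap L^\infty(U)$, $w\in\mathrm{BV}(U;\mathbb R^m)$ and a bounded local solution $u$ for $(f,w)$ with $D^cu\ne0$.*

*Remark.* The field $w$ in Theorem 3.6 is not claimed to be optimal in the definition of TGV. So this paper does not decide (1.1) for TGV when $m\ge3$. It shows that a proof would have to use more about $w$ than membership of BD, or even of BV. The fidelities $|t|^p$ with $p<2$ are also not covered.

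## 4. Higher-order regularisation functionals

Total generalised variation of order $n$, with positive weights, has the representation
$$\mathrm{TGV}^n(u)=\min\ \sum_{i=1}^n\alpha_{n-i}\,|Ew_{i-1}-w_i|(\Omega),\qquad w_0=u,\quad w_n=0 .$$
Here $w_i$ ranges over the symmetric $i$-tensor fields of bounded deformation, $Ew_0=Du$, and the minimum is attained [3, §5]. Let $Q(w_1)$ be the infimum over $w_2,\dots,w_{n-1}$ of the terms with $i\ge2$. This shows that $\mathrm{TGV}^n$ is admissible. For $n=1$ we take $w=0$.

The non-symmetric variant, with $Q(w)=\beta|Dw|(\Omega)$, is admissible as well. So is infimal convolution TV [9], in which $w$ is also required to be a gradient.

*Proof of Theorem 3.4 from Theorem 3.5.* Let $w$ attain $R(u)$. Then $w\in\mathrm{BD}_{\rm loc}(\Omega)$. For every $v\in\mathrm{BV}(\Omega)$,
$$R(u+v)\le\alpha|D(u+v)-w|(\Omega)+Q(w),$$
with equality for $v=0$. Hence $u$ is a local solution for $(f,w)$. ∎

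## 5. Rays for smooth data

In this section $\mathbb T$ is a flat two-dimensional torus, $f$ and $w$ are smooth on $\mathbb T$, and $c=\operatorname{curl}w$. We consider
$$J(v)=|Dv-w|(\mathbb T)+\tfrac12\|v-f\|_{L^2(\mathbb T)}^2.\tag{5.1}$$

### 5.1. A technical lemma

The following is a Bernstein-type bound; for $w=0$ compare [19]. Its constants will not enter the final estimate.

**Lemma 5.1.** *The minimiser $u$ of $J$ is Lipschitz. There is a field $z$ with $|z|\le1$ such that*
$$\operatorname{div}z=H:=u-f,\qquad \nabla u-w=\lambda z,\qquad\lambda:=|\nabla u-w| .$$

*Proof.* For $0<\varepsilon<1$, replace $|p|$ in $J$ by $F(p)=\sqrt{\varepsilon^2+|p|^2}+\varepsilon|p|^2/2$. The problem is then uniformly elliptic and has a smooth minimiser $u_\varepsilon$. Put $p=\nabla u_\varepsilon-w$ and $A=D^2F(p)$. We have $\nabla F(p)=\omega p$ with $\omega=(\varepsilon^2+|p|^2)^{-1/2}+\varepsilon$, and
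$$0\le A\le\omega I,\qquad Ap^\perp=\omega p^\perp,\qquad (p\cdot\nabla)p=\tfrac12\nabla|p|^2-cp^\perp,\qquad\operatorname{div}p^\perp=c.$$
Differentiating the equation $u_\varepsilon-f=\operatorname{div}(\omega p)$ in the direction $p$ gives
$$p\cdot\nabla(u_\varepsilon-f)=\tfrac12\operatorname{div}(A\nabla|p|^2)-\operatorname{div}(c\,\omega p^\perp)-\sum_{i,j,l}A_{ij}\,\partial_ip_l\,\partial_lp_j .$$

Evaluate this at a maximum point of $|p|^2$, where $\nabla\omega=0$. The first term is nonpositive. The second equals $-\omega\nabla c\cdot p^\perp-\omega c^2$. For each $l$, the vector $(\partial_lp_j-\partial_jp_l)_j$ has length $|c|$, so completing the square bounds the third term by $\omega c^2/2$. At this point, therefore,
$$|p|^2+p\cdot(w-\nabla f)\le(1+\varepsilon|p|)\,|\nabla c| .$$
This bounds $p$ uniformly in $\varepsilon$.

The mean of $u_\varepsilon$ is that of $f$. Along a subsequence, $u_\varepsilon\to u$ uniformly with $u$ Lipschitz, and $\omega p\to z$ weakly* in $L^\infty$. Then $|z|\le1$ and $\operatorname{div}z=u-f$. Also
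$$\int(|p|-\varepsilon)\le\int\omega p\cdot p=-\int(u_\varepsilon-f)u_\varepsilon-\int\omega p\cdot w\ \longrightarrow\ \int z\cdot(\nabla u-w).$$
By lower semicontinuity, $z\cdot(\nabla u-w)=\lambda$ a.e., so $\nabla u-w=\lambda z$. Finally, $|Dv-w|(\mathbb T)\ge-\int(Hv+z\cdot w)$ for all $v\in \mathrm{BV}(\mathbb T)$, with equality for $v=u$. Hence $u$ minimises $J$. ∎

### 5.2. The construction

Put $\tau=z^\perp$. In the sense of distributions,
$$\operatorname{curl}\tau=H,\qquad\operatorname{div}(\lambda\tau)=c.\tag{5.2}$$
Where $z$ is approximately differentiable, define
$$k=\tau\cdot\big((z\cdot\nabla)z\big),$$
and put $k=0$ elsewhere. This is the rate at which neighbouring integral curves of $\tau$ approach each other. A dot will denote the derivative along a curve with respect to arc length.

**Lemma 5.2.** *Each point of $\mathbb T$ lies in a disc $V$ that carries a family of disjoint $C^2$ arcs, called regular rays, with the following properties for suitable Borel representatives of $z,\lambda,k$.*

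(a) *A regular ray has unit tangent $\tau$. Along it, $z,\lambda,k$ are locally Lipschitz, and almost everywhere*
$$\dot z=H\tau,\qquad\dot\lambda=k\lambda+c,\qquad\dot k=k^2+H^2+\lambda+z\cdot(w-\nabla f).\tag{5.3}$$

(b) *For $0\le\zeta\in C_c^\infty(V)$ there is a finite measure $\pi$ on compact subarcs of regular rays, lying in $\operatorname{supp}\zeta$, such that for all bounded Borel $g$*
$$\int\!\!\int_\gamma g\,ds\,d\pi=\int g\zeta\lambda\,dx,\qquad\int\big(g(\gamma^+)-g(\gamma^-)\big)d\pi=-\int g\,(\zeta c+\lambda\tau\cdot\nabla\zeta)\,dx .$$

*Proof.* **Step 1: rays.** The function $H$ is Lipschitz and has mean zero. So $B=(\nabla\Delta^{-1}H)^\perp$ is a $C^1$ field with $\operatorname{curl}B=H$. Subtract a constant from $B$ and choose $V$ so small that $|B|\le1/2$ on $V$. By (5.2), $\tau=\nabla\psi+B$ in $V$ for a Lipschitz function $\psi$.

Since $|\tau|\le1$, mollification shows that every Lipschitz curve in $V$ satisfies
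$$\psi(\gamma(s_2))-\psi(\gamma(s_1))+\int_{s_1}^{s_2}B(\gamma)\cdot\gamma'\,ds\le\int_{s_1}^{s_2}|\gamma'|\,ds .$$
Call a unit-speed curve *calibrated* if equality holds for all $s_1<s_2$. Along such a curve $\psi$ grows at rate at least $1/2$, so the curve is simple and has finite length. It minimises $\int(|\gamma'|-B(\gamma)\cdot\gamma')$ between any two of its points. The first variation gives
$$\gamma''=H(\gamma)\,(\gamma')^\perp.\tag{5.4}$$

A *ray* is a maximal calibrated curve defined on an open interval. A concatenation of calibrated curves is calibrated, and so has no corner. Two rays that meet are therefore tangent, and by uniqueness for (5.4) they coincide. At a point of a ray where $\psi$ is differentiable with $\nabla\psi+B=\tau$, we have $\tau\cdot\gamma'=1$, so $\tau=\gamma'$.

**Step 2: charts.** Fix a rational point $x_0$, a vector $e\in\{\pm e_1,\pm e_2\}$ and a rational $\delta>0$. Let $T$ be the set of $t$ for which there is a ray $\gamma_t$, defined at least on $[-\delta,\delta]$, with
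$$\gamma_t(0)=x_0+te,\qquad\gamma_t'(0)\cdot e^\perp\ge1/2.$$
Calibration is preserved under limits inside $V$. So $T$ and $\{(t,s):t\in T,\ s\in\operatorname{dom}\gamma_t\}$ are $\sigma$-compact.

We claim that $t\mapsto\gamma_t'(0)$ is Lipschitz on $T$. On a fixed interval $|\sigma|\le\delta_1$, each $\gamma_t$ is a graph $x_0+Y_t(\sigma)e+\sigma e^\perp$ with $|Y_t'|\le3$. For $t<t'$ put $Y=Y_{t'}-Y_t$. If $Y$ vanished somewhere, the graphs would be tangent there and would coincide. Thus $Y>0$. By (5.4), $|Y''|\le C(|Y|+|Y'|)$, and Gronwall's lemma gives
$$0<Y(\sigma)\le Y(0)+\sigma Y'(0)+C\big(Y(0)+|Y'(0)|\big)\sigma^2 .$$
Take $\sigma$ of small fixed size and of sign opposite to $Y'(0)$. This gives $|Y'(0)|\le CY(0)=C(t'-t)$, which proves the claim.

Write $\gamma'_t(0)=Z^\perp$ with $Z=(\cos\vartheta,\sin\vartheta)$. Extend $\vartheta$ to a Lipschitz function of $t\in\mathbb R$, keeping $Z\cdot e\ge1/2$. With this initial angle, solve
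$$X_s=Z^\perp,\qquad\vartheta_s=H(X),\qquad X(t,0)=x_0+te$$
for all $s\in\mathbb R$. The solution is locally Lipschitz in $(t,s)$, and $X(t,\cdot)$ extends $\gamma_t$ for $t\in T$.

We have $X_t=e+O(s)$ and $X_s\cdot e^\perp\ge1/2-O(|s|)$. So there is $\delta'\in(0,\delta)$, depending only on $\delta$ and $H$, such that $X$ is bi-Lipschitz on $\mathbb R\times(-\delta',\delta')$, with Jacobian $d:=X_t\cdot Z\ge1/4$. There are countably many such charts. Every point of every ray equals $X(t,s)$, with $t\in T$ and $|s|<\delta'$, in one of them.

The endpoints of the rays $\gamma_t$ form the image under $X$ of two Borel graphs over $T$. Hence the set of all endpoints of rays is Lebesgue-null.

**Step 3: the equations.** Define
$$W(t,s)=u(X(t,0))+\int_0^sw(X)\cdot X_s\,ds' .$$
The functions $X,\vartheta,W$ are Lipschitz on the strip, and so are their $s$-derivatives. For a.e. $t$, their $t$-derivatives therefore have representatives that are Lipschitz in $s$, and the mixed derivatives commute.

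The following identities hold a.e. on $T\times(-\delta',\delta')$. By Step 1, $z(X)=Z$. Put $a=X_t\cdot Z^\perp$, so that $X_t=dZ+aZ^\perp$. Then $\vartheta_t=kd+Ha$ and $X_{st}=-\vartheta_tZ$. Consequently
$$d_s=-\vartheta_t+Ha=-kd,\qquad a_s=-Hd.$$
Since $\vartheta_{st}=d\,z\cdot\nabla H+a\,\partial_s(H\circ X)$, we get
$$(kd)_s=\vartheta_{st}-(Ha)_s=(z\cdot\nabla H+H^2)\,d .$$

Next, $\tau\cdot(\nabla u-w)=0$ implies $W(t,\cdot)=u(X(t,\cdot))$ for a.e. $t\in T$. Lipschitz functions have equal derivatives a.e. where they agree. Thus $W_t-w(X)\cdot X_t=\lambda d$, and
$$(\lambda d)_s=\partial_t\big(w(X)\cdot X_s\big)-\partial_s\big(w(X)\cdot X_t\big)=c\,d.$$
Together with $\nabla H=\lambda z+w-\nabla f$, these identities give (5.3) for all $t\in T$ outside a null set $N$.

The union $\mathcal N$ of the sets $X(N\times\mathbb R)$ over all charts is null. Call a ray *regular* if it is not contained in $\mathcal N$. On regular rays, replace $z,\lambda,k$ by their continuous representatives. By Fubini's theorem in the charts, this changes them on a null set. This proves (a).

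**Step 4: the measure.** Apply (F3) to $b=\zeta\lambda\tau$, whose divergence is $\zeta c+\lambda\tau\cdot\nabla\zeta$. The field $b_0$ is a nonnegative multiple of $b$, so
$$0=\int b_0\cdot\nabla\psi\ge\tfrac12\int|b_0| .$$
Hence $b=b_1$.

The identities in (F3) show that $\pi$-a.e. arc lies in $\operatorname{supp}\zeta$ and has $\gamma'=\tau$ a.e. Given a null set, they also show that $\pi$-a.e. arc meets it in zero length and has neither endpoint in it. So $\pi$-a.e. arc is calibrated, and its interior lies in a regular ray. By the end of Step 2, its endpoints lie in that ray too. The formulas in (b) now follow from (F3). ∎

### 5.3. A crucial estimate

**Proposition 5.3.** *Let $0\le\zeta\in C^\infty(\mathbb T)$. Let $h$ be smooth near $\operatorname{supp}\zeta$, with $h\ge|w|$ there. Put*
$$\ell=\lambda+2w\cdot z-2h,\qquad g_0=2\big(|Ew|+|H||w|+|\nabla h|\big).$$
*Then for every $M>0$,*
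$$\int\zeta\,(\ell-M)_+\,dx\le\int_{\{\ell>M\}}\zeta|\nabla f|\,dx+\frac1{\sqrt M}\int\big(\zeta g_0+\lambda|\nabla\zeta|\big)\,dx.\tag{5.5}$$

*Proof.* Because $h\ge|w|$,
$$\lambda-4h\le\ell\le\lambda,\qquad\ell\le\lambda+w\cdot z.\tag{5.6}$$
Along a regular ray,
$$c=\tau\cdot(z\cdot\nabla)w-z\cdot(\tau\cdot\nabla)w,\qquad \frac{d}{ds}(w\cdot z)=z\cdot(\tau\cdot\nabla)w+Hw\cdot\tau .$$
In $\dot\ell$, the derivatives of $w$ therefore combine into $2z\cdot(Ew)\tau$. By (5.3) and (5.6),
$$|\dot\ell-k\lambda|\le g_0,\qquad\dot k\ge k^2+\ell-|\nabla f|.\tag{5.7}$$

Let $\varepsilon=M^{-1/2}$. Define $\Phi=0$ for $\ell\le M$, and
$$\Phi(\ell,k)=\varepsilon(\ell-M)\tanh t,\qquad t=\frac{k}{\varepsilon\ell},\qquad\text{for }\ell>M .$$
For $\ell>M$ we compute
$$\Phi_k=\Big(1-\frac M\ell\Big)\tanh't,\qquad\Phi_\ell=\varepsilon\tanh t-\varepsilon\Big(1-\frac M\ell\Big)t\tanh't .$$
Since $0\le t\tanh't\le\tanh t$ for $t\ge0$, we have
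$$0\le\Phi_k\le1,\qquad|\Phi_\ell|\le\varepsilon,\qquad k\Phi_\ell\ge0.$$
In particular $\Phi$ is Lipschitz. Since $\varepsilon^2M=1$, we also have
$$k(\ell\Phi_\ell+k\Phi_k-\Phi)=k\varepsilon M\tanh t=\ell\,t\tanh t .$$

Now use (5.7) and $\lambda\ge\ell$. Almost everywhere on the part of a regular ray where $\ell>M$,
$$\begin{aligned}\dot\Phi-k\Phi&\ge k(\ell\Phi_\ell+k\Phi_k-\Phi)+\ell\Phi_k-|\nabla f|-\varepsilon g_0\\&\ge(\ell-M)\big(t\tanh t+\tanh't\big)-|\nabla f|-\varepsilon g_0\\&\ge\ell-M-|\nabla f|-\varepsilon g_0 .\end{aligned}$$
The last step uses $t\tanh t\ge\tanh^2t=1-\tanh't$.

Put $G=\Phi/\lambda$ where $\ell>M$, and $G=0$ elsewhere. By (5.6), $\lambda>M$ on $\{\ell>M\}$. So $|G|\le\varepsilon$, and $G$ is locally Lipschitz along regular rays. This is the reason for subtracting $2h$ in the definition of $\ell$.

By (5.3), $\lambda\dot G=\dot\Phi-k\Phi-Gc$ where $\ell>M$. Elsewhere $\dot G=0$ a.e. Suppose first that $\zeta$ is supported in a disc from Lemma 5.2. Integrate the resulting lower bound for $\dot G$ along each arc, and then with respect to $\pi$. This gives
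$$-\int G(\zeta c+\lambda\tau\cdot\nabla\zeta)\ge\int_{\{\ell>M\}}\zeta\,\big(\ell-M-|\nabla f|-\varepsilon g_0\big)-\int\zeta Gc .$$
The terms containing $c$ cancel, leaving
$$\int_{\{\ell>M\}}\zeta\,\big(\ell-M-|\nabla f|-\varepsilon g_0\big)\le-\int\Phi\,\tau\cdot\nabla\zeta .$$
This inequality is linear in $\zeta$, and up to null sets $\Phi$ does not depend on the disc. A partition of unity extends it to general $\zeta$. Finally $|\Phi|\le\varepsilon\lambda$, and (5.5) follows. ∎

## 6. Proof of the main result in the plane

Assume the hypotheses of Theorem 3.5. Fix discs $V'\Subset V\Subset U$ and put
$$H=\alpha^{-1}\phi'(u-f).$$
By (3.1) and (F1), $H\in\mathrm{BV}(V)\subset L^2(V)$. We regard $V$ as a subset of a large torus $\mathbb T$.

### 6.1. Localisation

**Lemma 6.1.** *For each $t>0$ there are $\bar f\in L^2(\mathbb T)$ and $\bar w\in\mathrm{BD}(\mathbb T)$, the latter with compact support in $V$, such that the minimiser $\bar u$ of* (5.1) *with data $(\bar f,\bar w)$ satisfies*
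$$\bar u=u/t,\qquad\bar f=u/t-H\qquad\text{in }V'.$$

*Proof.* Put $p=Du-w$. For finite vector measures $\nu$ on $V$ define
$$N(\nu)=\lim_{\sigma\searrow0}\frac{|p+\sigma\nu|(V)-|p|(V)}{\sigma}.$$
This functional is sublinear, and $N(\nu)\le|\nu|(V)$. For $\zeta\in C_c^\infty(V)$ of any sign, $N(\zeta p)=\int\zeta\,d|p|$.

Let $v=\zeta u+\zeta'$ with $\zeta,\zeta'\in C_c^\infty(V)$. By (3.1), the fidelity is differentiable in the direction $v$. Minimality gives $-\int Hv\le N(Dv)$. By the Hahn–Banach theorem, the map $Dv\mapsto-\int Hv$ extends to a linear functional $\Lambda\le N$ on all finite measures.

On $L^1$, the functional $\Lambda$ is represented by a field $z$ with $|z|\le1$. Taking $v=\zeta'$ shows that $\operatorname{div}z=H$. Applying $\Lambda\le N$ to $\pm\zeta p$ gives $\Lambda(\zeta p)=\int\zeta\,d|p|$. Since $D(\zeta u)=\zeta p+\zeta w+u\nabla\zeta$, taking $v=\zeta u$ gives
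$$\int\zeta\,d|p|=-\int H\zeta u-\int z\cdot(\zeta w+u\nabla\zeta).\tag{6.1}$$

Choose $\zeta_0,\zeta_1\in C_c^\infty(V;[0,1])$ with $\zeta_0=1$ on $V'$ and $\zeta_1=1$ near $\operatorname{supp}\zeta_0$. Set
$$\bar u=\frac{\zeta_0u}t,\qquad\bar w=\frac{\zeta_0w+u\nabla\zeta_0}t,\qquad\bar z=\zeta_1z,\qquad\bar f=\bar u-\operatorname{div}\bar z .$$
Then $\bar w\in\mathrm{BD}$, $\bar f\in L^2$ and $D\bar u-\bar w=\zeta_0p/t$. Mollifying $\bar z$, we find that every $v\in\mathrm{BV}(\mathbb T)$ satisfies
$$|Dv-\bar w|(\mathbb T)\ge-\int(\bar u-\bar f)v-\int\bar z\cdot\bar w .$$
By (6.1), equality holds for $v=\bar u$. Hence $J(v)\ge J(\bar u)+\frac12\|v-\bar u\|_{L^2}^2$. ∎

### 6.2. Passing to the limit

**Lemma 6.2.** *In the setting of Lemma 6.1, $|D^s\bar u|\le|D^s\bar f|$ in $V'$. If $\bar f\in W^{1,q}(V')$ with $1<q<3/2$, then $\bar u\in W^{1,q}_{\rm loc}(V')$.*

*Proof.* Let $f_j,w_j$ be mollifications of $\bar f,\bar w$. Let $u_j,z_j,\lambda_j,H_j$ be given by Lemma 5.1. Adding the strong convexity inequalities for the two problems gives
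$$\|u_j-\bar u\|_{L^2}^2\le2\|w_j-\bar w\|_{L^1}+\|f_j-\bar f\|_{L^2}\|u_j-\bar u\|_{L^2}.$$
Thus $u_j\to\bar u$ in $L^2$. Comparison with $v=0$ bounds $\|\lambda_j\|_{L^1}$ and $\|H_j\|_{L^2}$.

For large $j$, the field $w_j$ is supported in $V\subset\mathbb R^2$, and $\|Ew_j\|_{L^1}\le|E\bar w|(V)$. Lemma 2.1 provides $h_j\ge|w_j|$ with $\|h_j\|_{L^2}$ and $\|\nabla h_j\|_{L^1}$ bounded. The functions $g_0$ in Proposition 5.3 are therefore bounded in $L^1(V)$. For fixed $0\le\zeta\in C_c^\infty(V')$ we obtain
$$\int\zeta(\ell_j-M)_+\le\int_{\{\ell_j>M\}}\zeta|\nabla f_j|+\frac C{\sqrt M},\tag{6.2}$$
with $C$ independent of $j$ and $M$. By (5.6), in $V'$,
$$|\nabla u_j|\le(\ell_j-M)_++M+5h_j,\qquad|\{\ell_j>M\}|\le C/M.\tag{6.3}$$

By (6.3), $\nabla u_j$ is the sum of a field bounded in $L^2$ and a field of modulus at most $(\ell_j-M)_+$. Weak limits of the first are absolutely continuous. Therefore
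$$\int\zeta\,d|D^s\bar u|\le\liminf_j\int\zeta(\ell_j-M)_+ .$$
On the right of (6.2), split $\nabla f_j$ into the mollifications of $D^s\bar f$ and of $\nabla\bar f$. The latter converge in $L^1(\operatorname{supp}\zeta)$. Hence
$$\int\zeta\,d|D^s\bar u|\le\int\zeta\,d|D^s\bar f|+\sup_{|A|\le C/M}\int_A\zeta|\nabla\bar f|\,dx+\frac C{\sqrt M}.$$
Letting $M\to\infty$ proves the first assertion.

For the second, multiply (6.2) by $M^{q-2}$ and integrate over $M>1$. The last term is integrable because $q<3/2$. We get
$$\int\zeta(\ell_j)_+^q\le C\int\zeta|\nabla f_j|\,(\ell_j)_+^{q-1}+C .$$
The left side is finite, so Young's inequality bounds it uniformly in $j$. By (6.3), $\int\zeta|\nabla u_j|^q$ is bounded too. ∎

### 6.3. Putting the pieces together

*Proof of Theorem 3.5.* Lemmas 6.1 and 6.2 give
$$|D^su|\le|D^su-tD^sH|\quad\text{in }V',\text{ for every }t>0.\tag{6.4}$$
Apply (F2) to the pair $(u,f)$. It gives a measure $\nu\ge0$, a unit field $\xi$ and scalar functions $a,b$ with
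$$D^su=a\xi\nu,\qquad D^sf=b\xi\nu .$$
By (F1), $D^sH=\kappa(a-b)\xi\nu$.

We claim that $\kappa>0$ almost everywhere for $|D^s(u-f)|$. On the jump set this holds because $\phi'$ is strictly increasing. For the Cantor part it holds by (F1), because $\{\phi''=0\}$ is null.

Using (6.4) for rational $t$, we find that $\nu$-a.e.
$$|a|\le|a-t\kappa(a-b)|\qquad\text{for all }t>0.$$
Squaring and letting $t\to0$ gives $a(a-b)\le0$. So $a$ lies between $0$ and $b$. Since $V'$ was arbitrary, this proves (i).

For $q=1$, (ii) follows from (i). For $q>1$, take $t=\alpha$. Then $\bar f=f/\alpha$ and $\bar u=u/\alpha$ in $V'$, and Lemma 6.2 applies. ∎

## 7. Considerations for higher dimensions

In three dimensions the rays are replaced by surfaces. A surface can be perforated by many holes of small total perimeter that still pin it in place. This is the capacity effect known from Cioranescu and Murat [12]. We combine it with a Riesz product to prove Theorem 3.6.

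In this section $\mathbb T=\mathbb R^2/\mathbb Z^2$, $x\in\mathbb T$ and $s,y\in\mathbb R$.

**Lemma 7.1.** *Let $a(x,s)$ be a smooth field of symmetric positive definite matrices and $S(x,s)$ a smooth function, both $2\pi$-periodic in $s$. For every $\varepsilon>0$ there are an open set $O\subset\mathbb T$, a smooth $\psi:\mathbb T\to[0,1]$ and smooth periodic functions $\eta(x,s)$, $B(x,s)$ such that*
$$\psi=0\text{ on }O,\qquad B=0\text{ for }x\notin O,\qquad\|1-\psi\|_{W^{1,1}}+\|\eta\|_\infty<\varepsilon,\qquad-\operatorname{div}_x(a\nabla_x\eta)=S-B .$$

*Proof.* Divide $\mathbb T$ into squares $Q$ of small side $r$. Let $O$ be the union of the discs of radius $r^3$ about their centres. The standard cut-off satisfies $\|1-\psi\|_{W^{1,1}}\le Cr$.

On $Q$, let $B$ be $\int_QS(\cdot,s)$ times a standard mollifier supported in the disc. Then $S-B$ has mean zero on $Q$, and $\|S-B\|_{L^{6/5}(Q)}\le Cr$. The Sobolev–Poincaré and Hölder inequalities give
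$$\Big|\int_{\mathbb T}(S-B)v\Big|\le Cr\sum_Q\|\nabla v\|_{L^{3/2}(Q)}\le Cr^{1/3}\|\nabla v\|_{L^{3/2}(\mathbb T)} .$$
Let $\eta(\cdot,s)$ be the solution with mean zero. Elliptic estimates give $\|\eta(\cdot,s)\|_\infty\le C\|\eta(\cdot,s)\|_{W^{1,3}}\le Cr^{1/3}$, uniformly in $s$. ∎

*Proof of Theorem 3.6.* It suffices to treat $m=3$, since the construction can be extended constantly in further variables.

**Step 1: iteration.** For a family of graphs $y=X(x,s)$, write
$$\mathcal K(X)=-\operatorname{div}_x\frac{\nabla_xX}{\sqrt{1+|\nabla_xX|^2}} .$$
If $X$ is smooth and $X_s>0$, this is the divergence of the upward unit normal field of the foliation.

We construct smooth functions $X_j(x,s)$, $\rho_j(s)$ and $\Psi_j(x)$, starting from $X_0=\rho_0=s$ and $\Psi_0=1$. Let $s_j(x,\cdot)$ be the inverse of $X_j(x,\cdot)$, and put $P_j=\rho_j\circ s_j$. Norms are taken over $0<y<1$ or over $-1<s<2$.

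At stage $j$, let $a$ be the Hessian of $\sqrt{1+|\cdot|^2}$ at $\nabla_xX_{j-1}$, and let $S=\Psi_{j-1}\rho_{j-1}'$. Lemma 7.1 gives $O_j,\psi,\eta,B$. Put $\Psi_j=\psi\Psi_{j-1}$ and $d_j=\Psi_{j-1}-\Psi_j$. Take $\varepsilon$ so small that $\|\eta\|_\infty<2^{-j-2}$ and
$$\|d_j\|_{W^{1,1}}\big(1+\|P_{j-1}\|_{C^2}+\|\rho_{j-1}\|_{C^1}\big)\le2^{-j-1}.\tag{7.1}$$
For an integer $N$ define
$$X_j=X_{j-1}+\frac{\eta\sin Ns}N,\qquad\rho_j'=(1+\cos Ns)\rho_{j-1}',\quad\rho_j(0)=0,\qquad\beta_j=-\frac{B\sin Ns}N,$$
and
$$e_j=\Psi_j(\rho_j-\rho_{j-1})-\big(\mathcal K(X_j)-\mathcal K(X_{j-1})\big)+\beta_j .$$

The operator $\mathcal K$ contains no $s$-derivatives. Up to errors that tend to zero in $C^1$ as $N\to\infty$, we therefore have
$$\mathcal K(X_j)-\mathcal K(X_{j-1})=\frac{(S-B)\sin Ns}N,\qquad\rho_j-\rho_{j-1}=\frac{\rho_{j-1}'\sin Ns}N,\qquad e_j=-\frac{d_j\rho_{j-1}'\sin Ns}N .$$
So we may fix $N=N_j\ge4N_{j-1}$, where $N_0=1$, so large that
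$$\begin{gathered}\|X_j-X_{j-1}\|_{C^1}+\|\rho_j-\rho_{j-1}\|_\infty+\|\beta_j\|_\infty+\|\mathcal K(X_j)-\mathcal K(X_{j-1})\|_\infty\le2^{-j-1},\\ \|e_j\|_{W^{1,1}}\le2^{2-j},\qquad\|P_j-P_{j-1}\|_\infty\max_{i\le j}\|d_i\|_{W^{2,1}}\le2^{-j}.\end{gathered}\tag{7.2}$$

**Step 2: the limit.** Let $X,\rho,P,\Psi,\mathcal K_\infty$ be the limits of $X_j,\rho_j,P_j,\Psi_j,\mathcal K(X_j)$. Put $\beta=\sum\beta_j$ and $O=\bigcup O_j$.

Since $\|X-s\|_{C^1}\le1/2$, the map $(x,s)\mapsto(x,X(x,s))$ is a $C^1$ diffeomorphism. We use it to regard functions of $(x,s)$ as functions on $U$. The upward unit normal $\nu$ of the limit foliation is continuous, with $\nu_3\ge1/2$ and $\operatorname{div}\nu=\mathcal K_\infty$.

The measure $D\rho$ is the Riesz product $\prod_j(1+\cos N_js)$. It is positive, singular and has no atoms [23, Chapter V, §7]. We take $N_1\ge 100$ and each $N_j$ a multiple of $N_1$. Then $D\rho$ has period $2\pi/N_1$, so it charges every interval of that length. Since $X_s\le 3/2$, the measure $DP=\nu|DP|$ is a pure Cantor part with positive mass on every vertical segment across $U$. By (7.1), $\int_{\mathbb T}\Psi\ge1/2$.

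Define
$$u=P-\sum_jd_j(P-P_{j-1}),\qquad w=\sum_j\big(d_j\nabla P_{j-1}-(P-P_{j-1})\nabla d_j\big).$$
The function $u$ is bounded. The projection of $|DP|$ to $\mathbb T$ has bounded density, so $\int|\nabla d_j|\,d|DP|\le C\|\nabla d_j\|_{L^1}$. With (7.1) and (7.2), this bounds the BV norm of the $j$th term of $w$ by $C2^{-j}$. Thus $w\in\mathrm{BV}$, and
$$Du-w=\Psi\,DP .$$
In particular $D^cu\ne0$.

**Step 3: the datum.** The function $\beta$ vanishes for $x\notin O$, and $|\beta|\le1/2$. Put
$$g(x,y)=\chi_O(x)\Big(\frac12+\int_0^y\beta\,dy'\Big),\qquad z=\nu-(0,0,g),\qquad f=u-\operatorname{div}z .$$
Then $0\le g\le1\le2\nu_3$, so $|z|\le1$ everywhere. Also $\operatorname{div}z=\mathcal K_\infty-\beta$, so $f$ is bounded. Summing the definition of $e_j$ gives
$$f=s+\sum_je_j+\sum_jd_j\big(P_{j-1}-\rho_{j-1}(s)\big).$$
By (7.1) and (7.2), $f\in W^{1,1}(U)$.

As $\Psi=0$ on $O$, we have $z\cdot(Du-w)=|Du-w|$. For $v\in\mathrm{BV}$ with compact support in $V\Subset U$, we also have $\int z\cdot dDv=-\int(u-f)v$. For the part $\nu$ of $z$, this integration by parts is justified by continuity. For the part $g$, it follows by slicing in the $y$-direction. Therefore
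$$|D(u+v)-w|(V)\ge|Du-w|(V)-\int(u-f)v\,dx .$$
By convexity of the fidelity, $u$ is a local solution. ∎

## Appendix A. Proof of Lemma 2.1

We may assume $w\ne0$. All constants are absolute. A large number $K$ is fixed at the end, and the constants $C,C_0,c_1,c_2,c_3$ in Steps 1–5 do not depend on it.

**Step 1: counting on lines.** For $e\in S^1$ and $y\in\mathbb R$, let $L=ye^\perp+\mathbb Re$, and write $dL=de\,dy$. Let $g_L$ be the restriction of $w\cdot e$ to $L$, and put $n(L,s)=\#\{g_L=s\}$. Since $g_L'=e\cdot(Ew)e$,
$$\iint n(L,s)\,ds\,dL\le2\pi\|Ew\|_{L^1}.\tag{A.1}$$
With $[a,b]$ denoting the segment between $a$ and $b$, define
$$b(x,r)=\operatorname*{avg}_{e\in S^1,\ r<t<2r}\operatorname{dist}\big(w(x)\cdot e,\ [w(x-te)\cdot e,\ w(x+te)\cdot e]\big).$$
We need the following non-monotonicity estimate, in the spirit of [10]:
$$\sum_{r\in2^{\mathbb Z}}\frac1r\int b(x,r)\,dx\le C\|Ew\|_{L^1}.\tag{A.2}$$

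The distance in the definition of $b$ is the measure of the levels $s$ that separate $g_L(x)$ from both values $g_L(x\pm te)$. For such $s$, the point $x$ lies in a bounded component $I$ of $\{g_L\ne s\}$, and $t\ge|I|/2$. The integral of $t^{-2}$ over these $(x,t)$ is at most $2$ for each component, hence at most $2n(L,s)$ in total. So (A.2) follows from (A.1).

**Step 2: selecting discs.** For a disc $B$ put
$$w_B=\operatorname{avg}_Bw,\qquad o(B)=\operatorname{avg}_B|w-w_B|,\qquad F(B)=|w_B|+Ko(B).$$
If $B\subset B'$ and the ratio of the radii is at most $8$, then $|w_B-w_{B'}|\le64\,o(B')$.

Fix $\varepsilon>0$. Start with the function $\hat h\equiv\varepsilon$, and with a dyadic radius so large that $F\le\varepsilon$ for all discs at least that large. Run through the dyadic radii $r$ in decreasing order. As long as there is $x$ with $F(B(x,r))>\hat h(x)$, *select* $P=B(x,r)$ and add $K^2o(P)\chi_{4P}$ to $\hat h$.

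Let $P=B(x,r)$ be selected, and write $\delta=o(P)$. Larger radii have already been processed, so $F(P)>F(2P)$ and $F(P)>F(8P)$. For $K\ge256$ this gives
$$o(2P),\,o(8P)<\tfrac43\delta,\qquad\operatorname{avg}_{8P}|w-w_P|\le C\delta.\tag{A.3}$$
Before the selection, $\hat h(y)\ge F(B(y,8r))\ge|w_P|$ for $y\in4P$. Afterwards, therefore, $\hat h\ge|w_P|+K^2\delta$ on $4P$. Any later selected disc $P'$ with centre in $4P$ consequently satisfies
$$K\delta<|w_{P'}-w_P|+o(P')\le3\operatorname{avg}_{P'}|w-w_P|.\tag{A.4}$$

For large $K$, (A.3) and (A.4) show that selected discs of the same radius have disjoint doubles. Each meets $\operatorname{supp}w$, because $\delta>0$. So only finitely many discs are selected at each radius.

Stop after a radius $r$ for which $|w(x)-w_{B(x,r)}|\le\varepsilon$ for all $x$. Then
$$|w|\le2\varepsilon+K^2\sum_Po(P)\chi_{4P}.$$
It suffices to prove
$$\sum_Po(P)\,r_P\le C\|Ew\|_{L^1}.\tag{A.5}$$
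Indeed, we then replace each $\chi_{4P}$ by a smooth bump, and multiply $2\varepsilon$ by a fixed cut-off equal to one on $\operatorname{supp}w$. For small $\varepsilon$ this gives $h$. The $L^2$ bound is Sobolev's inequality.

**Step 3: surrounding discs.** Put $\eta=16K^{-1/2}$. Let $Z(P)$ be the smallest disc $Z=2^iP$, $i\ge0$, with
$$o(Z)\le\eta\big(o(P)+|w_Z-w_P|\big).\tag{A.6}$$
It exists because $o(2^iP)\to0$. For $i\le2$ the bracket is at most $48\,o(Z)$, so $Z(P)\supset8P$ for large $K$.

Let $\mathcal B_P$ be the union of all discs $B\subset8P$ with $\operatorname{avg}_B|w-w_P|>K^{1/2}\delta$. By Vitali's lemma and (A.3), $|\mathcal B_P|\le CK^{-1/2}r^2$. We claim that
$$P'\text{ selected after }P\ \text{ and }\ 2P\cap2P'\ne\emptyset\quad\Longrightarrow\quad Z(P')\subset\mathcal B_P.\tag{A.7}$$

Let $x'$ be the centre of $P'$, and put $A(R)=\operatorname{avg}_{B(x',R)}|w-w_P|$. For large $K$, (A.3) and (A.4) give $A(r_{P'})>K^{1/2}\delta\ge A(r)$. Choose a dyadic $R\in[r_{P'},r)$ with $A(R)>K^{1/2}\delta\ge A(2R)$. Then $B=B(x',R)$ lies in $\mathcal B_P$, and $A(R)\le4K^{1/2}\delta$. Thus $o(B)\le8K^{1/2}\delta$. By (A.4),
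$$o(P')+|w_B-w_{P'}|\ge K\delta-A(R)\ge K\delta/2 .$$
So $B$ satisfies (A.6) for $P'$. Hence $Z(P')\subset B$, which proves (A.7).

**Step 4: many lines cross many levels.** Put
$$\Delta(a,a')=\frac{|(w(a)-w(a'))\cdot(a-a')|}{|a-a'|}.$$
Rescale so that $2P$ is the unit disc. The mean over $a'$ of $[(w(a)-w(a'))\cdot(a-a')]\,a'$ equals $-w(a)/4$ plus an affine function of $a$. So the mean distance of $w$ from some affine map on $2P$ is at most $C\operatorname{avg}\Delta$. For affine maps, halving the disc halves $o$. Hence $\delta\le\frac12o(2P)+C\operatorname{avg}\Delta$, and (A.3) gives
$$\operatorname{avg}_{2P\times2P}\Delta\ge c_1\delta .\tag{A.8}$$

For $y\in2P$, average $|(w(y)-w_P)\cdot e|$ over $e$ and compare with the values at $y\pm te\in4P$. By (A.3),
$$|w(y)-w_P|\le C_0\big(b(y,r)+\delta\big).\tag{A.9}$$

Let $c_2>0$ be a small constant. The discs with $\operatorname{avg}_{2P}b(\cdot,r)\ge c_2\delta$ contribute at most $Cc_2^{-1}\|Ew\|_{L^1}$ to (A.5). This follows from (A.2) and disjointness at each radius. From now on we consider only the other discs. Put
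$$G_P=\{y\in2P\setminus\mathcal B_P:\ |w(y)-w_P|\le2C_0\delta\}.$$
By (A.9), on $2P\setminus G_P$ we have $|w-w_P|+\delta\le Cb(\cdot,r)+C\delta\chi_{\mathcal B_P}$. So the pairs outside $G_P\times G_P$ contribute at most $C(c_2+K^{-1/2})\delta$ to (A.8). Fix $c_2$ small and take $K$ large, so that this is at most $c_1\delta/2$.

Polar coordinates and Fubini's theorem give
$$\iint_{G_P\times G_P}\Delta\le Cr^3\int\operatorname*{osc}_{L\cap G_P}g_L\,dL .$$
Let $\mathcal X_P$ be the set of pairs $(L,s)$ for which $g_L-s$ takes both signs on $L\cap G_P$. We have shown that $|\mathcal X_P|\ge c_3\delta r$. Moreover, $\mathcal X_P$ is contained in
$$\mathcal W_P=\{(L,s):L\cap2P\ne\emptyset,\ |s-w_P\cdot e|\le2C_0\delta\},\qquad|\mathcal W_P|=C\delta r.$$

**Step 5: most crossings are enclosed.** Let $Z=Z(P)$ have radius $R\ge8r$, and put $\Gamma=\delta+|w_Z-w_P|$. Write a line meeting $2P$ as $x+ye^\perp+\mathbb Re$, with $|y|<2r$. The two segments
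$$\{x+ye^\perp\pm te:\ R/2<t<3R/4\}$$
lie in $Z$, on opposite sides of $2P$.

For fixed $y$, the map $(t,e)\mapsto ye^\perp\pm te$ is injective and has Jacobian $t$. By (A.6), the mean of $|w-w_Z|$ over these segments and lines is therefore at most $C\eta\Gamma$. So, except for a fraction $C\eta^{1/2}$ of the lines, each of the two segments contains a point where $|w-w_Z|\le\eta^{1/2}\Gamma$.

The pairs with $|s-w_Z\cdot e|\le\eta^{1/2}\Gamma$ form a fraction at most $C\eta^{1/4}$ of $\mathcal W_P$. If $\delta\ge\Gamma/2$, this follows by integrating in $s$. Otherwise $|w_Z-w_P|\ge\Gamma/2$, and it follows by integrating in $e$ with $s-w_P\cdot e$ fixed.

Remove both exceptional sets from $\mathcal X_P$, and fix $K$ large. There remains a set $\mathcal Y_P$ with $|\mathcal Y_P|\ge c_3\delta r/2$. For each $(L,s)\in\mathcal Y_P$ there are closed segments $I_P\subset J_P\subset L$ such that:

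- the endpoints of $I_P$ lie in $G_P$, and $g_L-s$ has opposite signs at them;
- $J_P\subset Z(P)$, and $g_L-s$ has the same nonzero sign at both endpoints of $J_P$.

**Step 6: counting.** Fix $(L,s)$ and consider the discs with $(L,s)\in\mathcal Y_P$. Suppose that $I_P$ meets $I_{P'}$, with $P'$ selected later. By (A.7), $J_{P'}$ contains neither endpoint of $I_P$. So $J_{P'}$ lies in the interior of $I_P$. The segments $I_P$ therefore form a forest under inclusion.

A leaf contains a zero of $g_L-s$. If $I_P$ has exactly one child $I_{P'}$, the signs at the endpoints force a zero in $I_P\setminus J_{P'}$. All these zeros are distinct. There are no more nodes with several children than there are leaves. So the forest has at most $2n(L,s)$ nodes. By (A.1),
$$\frac{c_3}2\sum_Po(P)\,r_P\le\sum_P|\mathcal Y_P|\le4\pi\|Ew\|_{L^1},$$
where the sums run over the discs retained in Step 4. This proves (A.5). ∎
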